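\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{The rank of a random binary matrix via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cooper, Frieze and Pegden on the rank over $GF(2)$ of a random $n\times m$ matrix with $k$ ones per column, where $m=O(n)$. The theorem says that the rank is w.h.p.\ asymptotic to $m$ below a threshold $m^*$, and to $m-|E(C_2)|+|C_2|$ above it. Here $C_2$ is the 2-core of the hypergraph formed by the columns.

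When columns are sampled at Poisson rates, the expected rank is a concave function of the rates, so it lies below its tangent planes. We evaluate one tangent plane at a matrix whose columns are unit vectors, and whose rank is therefore a coupon collector count. This gives the sharp lower bound on both sides of $m^*$. The $k$-XORSAT threshold follows in a few more lines.
\end{abstract}

\section{Introduction}
Fix $k\geq 2$, and write $\Omega_{n,k}$ for the set of vectors in $GF(2)^n$ of weight $k$. The columns of the $n\times m$ matrix $\bA_m=\bA_{n,m;k}$ are $m$ distinct members of $\Omega_{n,k}$, chosen uniformly at random. Their supports are the edges of a random $k$-uniform hypergraph $H$ on $[n]$. The \emph{2-core} $C_2$ is the largest set of vertices, possibly empty, that induces a sub-hypergraph with all degrees at least two. Its edge set is $E(C_2)$.

Cooper, Frieze and Pegden \cite{CFP} expressed the asymptotic rank of $\bA_m$ in terms of $C_2$. Below the threshold their proof relies on the theorem of Pittel and Sorkin \cite{PS} on random $k$-XORSAT, a long moment calculation which extends the case $k=3$ of Dubois and Mandler \cite{DM}. Above the threshold it follows the growth of the core one edge at a time. Ayre, Coja-Oghlan, Gao and M\"uller \cite{ACGM} obtained the rank independently, over any finite field, by perturbing the matrix and coupling the models on $n$ and $n+1$ vertices. That method was extended to general fields and degree distributions in \cite{CEGHR}. Coja-Oghlan, Kang, Krieg and Rolvien \cite{CKKR} gave a simplified proof of the XORSAT threshold, which combines a perturbation with Warning Propagation and a moment calculation. Finer results above the threshold appear in \cite{CR}.

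The proof given here needs no exponential moment calculation, no message passing and no comparison between different values of $n$. It quotes two results: the Efron--Stein inequality, and the size of the 2-core, which already enters the definition of the threshold.

\subsection{Matrix Rank}
{\bf Notation:} $X_n\approx Y_n$ stands for $X_n=(1+o(1))Y_n$, and w.h.p.\ means with probability $1-o(1)$. Implied constants may depend on $k$ and on an upper bound for $m/n$.

Let $k\geq3$. Let $\hc_k$ be the least $c>0$ for which
\begin{equation}\label{fix}
x=(1-e^{-cx})^{k-1}
\end{equation}
has a root in $(0,1]$. For $c\geq\hc_k$ let $x_c$ be the largest such root, and put
\[
\nu(c)=x_c^{1/(k-1)}-cx_c+cx_c^{k/(k-1)},\qquad \mu(c)=\frac ck\,x_c^{k/(k-1)}.
\]
The size of the core is known from Cooper \cite{C} and Molloy \cite{M}. If $km/n\to c>\hc_k$, then
\begin{equation}\label{core}
|C_2|/n\to\nu(c)\quad\text{and}\quad |E(C_2)|/n\to\mu(c)\qquad\text{in probability.}
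\end{equation}
The threshold is defined by
\[
c_k^*=\min\{c\geq\hc_k:\mu(c)=\nu(c)\},\qquad m_k^*=c_k^*n/k.
\]
For $k=2$ we set $c_2^*=m_2^*=0$, as in \cite{CFP}. The following is the main theorem of that paper.

\begin{theorem}\label{main}
Let $k\geq2$ and $m=O(n)$. Then w.h.p.
\[
\rank(\bA_{n,m;k})\approx
\begin{cases}
m& m<m_k^*,\\
m-|E(C_2)|+|C_2|& m\geq m_k^*.
\end{cases}
\]
\end{theorem}

The upper bounds are immediate. Both lower bounds come from a single inequality, whose proof makes no reference to the core. For $0\leq y\leq1$, with $0\log0=0$, define
\[
\psi_c(y)=\frac ck\,y^k-y-(1-y)\log(1-y),\qquad \Psi(c)=\max_{0\leq y\leq1}\psi_c(y).
\]

\begin{theorem}\label{bound}
Let $k\geq2$ and $m=cn/k=O(n)$. Then
\[
\E(\rank(\bA_{n,m;k}))\geq m-n\Psi(c)-O(n^{5/6}).
\]
\end{theorem}

We also recover the hard half of the $k$-XORSAT threshold theorem of \cite{DM,PS}. It is not used in the proof of Theorem \ref{main}.

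\begin{corollary}\label{xor}
Let $k\geq3$ and fix $0<c<c_k^*$. If $m\leq cn/k$, then w.h.p.\ $\rank(\bA_{n,m;k})=m$.
\end{corollary}

\subsection{Sources of the method}
The concavity of the expected rank (Lemma \ref{concave}) is due to Dughmi, Roughgarden and Yan \cite{DRY}, who proved it for all matroids in work on auctions. We include the short proof. Esfandiari and Hajiaghayi \cite[Lemma 13]{EH} evaluate the resulting tangent inequality at a scaled basis, as we do, for a problem on prophet inequalities. Xu et al.\ \cite{Xu} use the same concavity argument to show that uniform edges are optimal for hypergraph orientability.

Deriving a variational formula from joint convexity is an idea from the Hamilton--Jacobi approach to dense inference problems; see Chen, Mourrat and Xia \cite{CMX} and the book \cite{DoM}. For general sparse models that convexity can fail \cite{KM}. Adding a few random unit vectors is the \emph{pinning} device of Montanari \cite{Mon}, used for the rank in \cite{ACGM,CEGHR,CKKR}. The second step of Lemma \ref{pin} is a form of the usual overlap concentration argument. Barbier, Chan and Macris \cite{BCM} combine overlap concentration with adaptive interpolation to solve a closely related erasure model.

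What appears to be new is the observation that one tangent plane determines the rank of $\bA_m$, and so replaces the coupling, interpolation and counting arguments of the earlier proofs.

\section{Matrix Rank}
The columns belonging to $E(C_2)$ vanish outside the rows of $C_2$, so they span a space of dimension at most $|C_2|$. Hence we always have
\begin{equation}\label{upper}
\rank(\bA_m)\leq m-|E(C_2)|+|C_2|.
\end{equation}
We now turn to the lower bound.

\subsection{Concavity of the expected rank}
Give each $v\in GF(2)^n$ a \emph{rate} $\lambda_v\geq0$. Select each $v$ independently with probability $1-e^{-\lambda_v}$, and let $W_\lambda$ be the span of the selected vectors. Equivalently, take a Poisson number of copies of $v$, with mean $\lambda_v$. Adding two rate vectors then corresponds to taking the union of two independent samples.

Let $R(\lambda)=\E(\dim W_\lambda)$. This is a polynomial in the numbers $e^{-\lambda_v}$, so it is smooth.

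The Efron--Stein inequality \cite[Theorem 3.1]{BLM} implies the following. If a function of independent indicators with means $\pi_v$ changes by at most one when any one indicator is flipped, then its variance is at most $\sum_v\pi_v(1-\pi_v)$. Thus
\begin{equation}\label{var}
\Var(\dim W_\lambda)\leq\sum_v\lambda_v.
\end{equation}

\begin{lemma}[\cite{DRY}]\label{concave}
The function $R$ is concave, and $\partial R/\partial\lambda_v=\Pr(v\notin W_\lambda)$.
\end{lemma}
\begin{proof}
Write $W=W_\lambda$. Raising $\lambda_w$ by $\varepsilon$ inserts $w$ with probability $1-e^{-\varepsilon}$, independently of $W$. So for any real function $f$ of subspaces,
\[
\frac{\partial}{\partial\lambda_w}\E f(W)=\E\bigl(f(W+\spn{w})-f(W)\bigr).
\]
Taking $f=\dim$ gives the first derivatives. Taking $f(W)$ to be the indicator of $v\notin W$ gives
\[
\frac{\partial^2R}{\partial\lambda_w\partial\lambda_v}=-\Pr\bigl(v\notin W,\ v\in W+\spn{w}\bigr).
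\]
This event says that $v$ and $w$ lie in a common coset $K\neq W$ of $W$. Therefore, for all real $(z_v)$,
\[
\sum_{v,w}z_vz_w\frac{\partial^2R}{\partial\lambda_w\partial\lambda_v}=-\E\sum_{K\neq W}\Bigl(\sum_{v\in K}z_v\Bigr)^2\leq0.\qedhere
\]
\end{proof}

\subsection{Adding unit vectors}
Spread a total rate $s$ evenly over $\Omega_{n,k}$, and a total rate $t$ evenly over the $n$ unit vectors. All other rates are zero. Write $W(s,t)$ for the span and $R(s,t)$ for its expected dimension. The rates are linear in $(s,t)$, so $R(s,t)$ is concave. When $s=0$ the dimension just counts the selected unit vectors, and so
\begin{equation}\label{coupon}
R(0,hn)=n(1-e^{-h})\qquad\text{for }h\geq0.
\end{equation}

Let $v$ be a uniform member of $\Omega_{n,k}$ and let $u$ be a uniform unit vector, both independent of the sample. Put
\[
p(t)=\Pr(v\in W(m,t)),\qquad a(t)=\Pr(u\in W(m,t)).
\]
By Lemma \ref{concave},
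\begin{equation}\label{grad}
\frac{\partial R}{\partial s}(m,t)=1-p(t),\qquad \frac{\partial R}{\partial t}(m,t)=1-a(t).
\end{equation}
The function $a$ is nondecreasing. Also $a(t)<1$, because the sample may be empty.

The next lemma says that, for a suitable small $t$, a random column is hardly more likely to be in the span than $k$ independent events of probability $a(t)$ are to occur together.

\begin{lemma}\label{pin}
If $m=O(n)$, then there is $t\in[0,n^{5/6}]$ with $p(t)\leq a(t)^k+O(n^{-1/6})$.
\end{lemma}
\begin{proof}
Let $L=n^{2/3}$. The increments $a((j+1)L)-a(jL)$, for integers $0\leq j<\lceil n^{1/6}\rceil$, sum to at most one. So for some $t=jL\leq n^{5/6}$, the numbers $a=a(t)$ and $a'=a(t+L)$ satisfy
\begin{equation}\label{flat}
0\leq a'-a\leq n^{-1/6}.
\end{equation}
Let $W=W(m,t)$, and let $\alpha$ be the fraction of the unit vectors that lie in $W$. Take independent uniform unit vectors $u_1,u_2,\ldots$ and an independent Poisson variable $N$ of mean $L$. Then $W'=W+\spn{u_1,\ldots,u_N}$ is distributed as $W(m,t+L)$.

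\medskip\noindent{\bf Step 1:} $p(t)\leq\E(\alpha^k)+O(n^{-1/6})$.

The vectors $u_1,\ldots,u_k$ are distinct with probability $1-O(1/n)$, and given this their sum is uniform in $\Omega_{n,k}$. Suppose that the sum lies in $W$. One possibility is that all $k$ vectors lie in $W$, which has probability $\E(\alpha^k)$. Otherwise one of them lies outside $W$, but in the span of $W$ and the other $k-1$. By symmetry, with $u$ a further independent uniform unit vector,
\[
p(t)\leq\E(\alpha^k)+k\Pr\bigl(u\in(W+\spn{u_1,\ldots,u_{k-1}})\setminus W\bigr)+O(1/n).
\]
The last probability is at most
\[
\Pr(u\in W'\setminus W)+\Pr(N<k-1)=a'-a+o(1/n).
\]
Now apply \eqref{flat}.

\medskip\noindent{\bf Step 2:} $\E(\alpha^k)\leq a^k+O(n^{-1/6})$.

Let $Z=\dim W'-\dim W$. Only those $u_i$ that lie outside $W$ can raise the dimension, so $\E(Z\mid W)\leq L(1-\alpha)$. On the other hand, \eqref{grad} and the monotonicity of $a(\cdot)$ give
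\[
\E Z=R(m,t+L)-R(m,t)\geq L(1-a').
\]
Together these show that
\[
L(\alpha-a')\leq\E Z-\E(Z\mid W)\leq\E\bigl(|Z-\E Z|\bigm| W\bigr).
\]
Applying \eqref{var} to $W$ and to $W'$ gives $\E|Z-\E Z|\leq2\sqrt{m+t+L}=O(n^{1/2})$. The function $y^k$ is increasing on $[0,1]$ with slope at most $k$, so
\[
\E(\alpha^k)\leq(a')^k+\frac kL\E|Z-\E Z|=(a')^k+O(n^{-1/6}).
\]
By \eqref{flat} we may replace $a'$ by $a$.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}
Take $t$ from Lemma \ref{pin}, and write $a=a(t)$, $p=p(t)$ and $h=-\log(1-a)$. The concave function $R$ lies below its tangent plane at $(m,t)$. We evaluate both at $(0,hn)$. By \eqref{coupon} and \eqref{grad},
\[
na=R(0,hn)\leq R(m,t)-m(1-p)+(hn-t)(1-a).
\]
Since $R(m,t)\leq R(m,0)+t$, it follows that
\[
m-R(m,0)\leq mp-na+nh(1-a)+t\leq n\psi_c(a)+O(n^{5/6})\leq n\Psi(c)+O(n^{5/6}).
\]
In particular, we never need to find the value of $a$.

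It remains to fix the number of columns. The number $M$ of distinct vectors selected for $W(m,0)$ is binomial, with mean and variance at most $m$. Given $M$, they form a uniform $M$-subset of $\Omega_{n,k}$. So we may take them to be the first $M$ vectors in an independent random ordering of $\Omega_{n,k}$, whose first $m$ vectors form $\bA_m$. Then
\[
R(m,0)\leq\E(\rank(\bA_m))+\E\max\{M-m,0\}\leq\E(\rank(\bA_m))+\sqrt m.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{main}}
We first identify $\Psi$.

\begin{lemma}\label{calc}
Let $k\geq3$. Then $\hc_k<c_k^*<\infty$. Moreover $\Psi(c)=0$ for $c\leq c_k^*$, and $\Psi(c)=\mu(c)-\nu(c)$ for $c\geq c_k^*$.
\end{lemma}
\begin{proof}
We have $\psi_c(0)=0$, and for $0<y<1$,
\[
\psi_c'(y)=y^{k-1}(c-g(y)),\qquad\text{where}\quad g(y)=\frac{-\log(1-y)}{y^{k-1}}=\sum_{j\geq1}\frac{y^{j+1-k}}{j}.
\]
The series shows that $g$ is strictly convex and tends to infinity at both ends of $(0,1)$. Also $g(y)=c$ if and only if $x=y^{k-1}$ solves \eqref{fix}. Hence $\hc_k=\min g$. For $c\geq\hc_k$ the set $\{g\leq c\}$ is an interval, and its right end $y_c=x_c^{1/(k-1)}$ is continuous in $c$. The function $\psi_c$ increases on this interval and strictly decreases on either side of it. Using $-\log(1-y_c)=cy_c^{k-1}$, we get
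\begin{equation}\label{max}
\Psi(c)=\max\{0,\psi_c(y_c)\},\qquad \psi_c(y_c)=\mu(c)-\nu(c).
\end{equation}

At $c=\hc_k$ the interval is a single point, so $\psi_c(y_c)<0$. For large $c$ we have $\psi_c(1)=c/k-1>0$, so $\psi_c(y_c)>0$ by \eqref{max}. By continuity $c_k^*$ exists and exceeds $\hc_k$, and $\Psi(c_k^*)=0$. Finally, $\psi_c(y)$ is strictly increasing in $c$ for each $y>0$. Hence $\Psi(c)=0$ for $c\leq c_k^*$, while $\Psi(c)\geq\psi_c(y_{c_k^*})>0$ for $c>c_k^*$. Now \eqref{max} gives the last claim.
\end{proof}

Let $\bA_i$ consist of the first $i$ vectors in a random ordering of $\Omega_{n,k}$. Let $q_i$ be the probability that the $i$th vector lies in the span of the earlier ones. By exchangeability $q_i$ is nondecreasing, and $\E(m-\rank(\bA_m))=q_1+\cdots+q_m$. Put
\[
Y=m-|E(C_2)|+|C_2|-\rank(\bA_m).
\]
Then $Y\geq0$ by \eqref{upper}. We may assume that $m\geq1$. By passing to subsequences, we may also assume that $km/n$ converges and that one of the following cases holds for all $n$.

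\medskip\noindent{\bf Case 1:} $k\geq3$ and $m<m_k^*$.

Let $m'=\lfloor m_k^*\rfloor$. Theorem \ref{bound} and Lemma \ref{calc} give
\begin{equation}\label{below}
q_1+\cdots+q_{m'}=O(n^{5/6}).
\end{equation}
The average of $q_1,\ldots,q_m$ is at most that of $q_1,\ldots,q_{m'}$. So $\E(m-\rank(\bA_m))=O(mn^{-1/6})$, even when $m=o(n)$. By the Markov inequality, $\rank(\bA_m)\approx m$ w.h.p.

\medskip\noindent{\bf Case 2:} $k\geq3$ and $m\geq m_k^*$.

Here $km/n\to c\geq c_k^*>\hc_k$. By \eqref{core}, bounded convergence and Lemma \ref{calc},
\[
\E\bigl(|E(C_2)|-|C_2|\bigr)=n\Psi(c)+o(n).
\]
As $\Psi$ is continuous, Theorem \ref{bound} gives $\E Y\leq o(n)$. Since $Y\geq0$, it follows that $Y=o(n)$ w.h.p. Case 1, applied to the first $m'-1$ columns, shows that $\rank(\bA_m)=\Omega(n)$ w.h.p. Hence $Y=o(\rank(\bA_m))$ w.h.p., as required.

\medskip\noindent{\bf Case 3:} $k=2$.

Now $H$ is a graph. A component with $r+1$ vertices contributes $r$ to the rank. It contributes $r$ to $m-|E(C_2)|+|C_2|$ if it is a tree, and $r+1$ otherwise. So $Y$ is the number of components that contain a cycle.

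Fix $\ell\geq3$. At most $\rank(\bA_m)/\ell$ components have $r\geq\ell$. Every other component counted by $Y$ contains a cycle of length at most $\ell$, and the expected number of such cycles is at most
\[
\sum_{j=3}^{\ell}n^j\left(m\Big/\binom n2\right)^j=O_\ell(m/n).
\]
A component has at most $r^2$ edges, so $\rank(\bA_m)\geq\sqrt m$. Thus $\E(Y/\rank(\bA_m))\leq1/\ell+o(1)$. Since $\ell$ is arbitrary, $Y=o(\rank(\bA_m))$ w.h.p.\qed

\subsection{Proof of Corollary \ref{xor}}
It is enough to take $m=\lfloor cn/k\rfloor$. Then $m'-m=\Omega(n)$, so \eqref{below} and monotonicity give $q_m=O(n^{-1/6})$. The expected number of columns of $\bA_m$ that lie in the span of the others is $mq_m=O(n^{5/6})$. So w.h.p.\ every set of columns with sum zero has size at most $n^{9/10}$.

A set of $j$ columns with sum zero is supported on at most $r=\lfloor kj/2\rfloor$ rows. The probability that there is such a set with $1\leq j\leq n^{9/10}$ is therefore at most
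\[
\sum_j\binom mj\binom nr\Bigl(\frac rn\Bigr)^{kj}
\leq\sum_j\left(\frac{em}{j}\Bigl(\frac{ekj}{2n}\Bigr)^{k/2}\right)^j
\leq\sum_{j\geq1}\bigl(O(n^{-1/20})\bigr)^j=o(1).
\]
So w.h.p.\ the columns are linearly independent.\qed

\section{Open questions}
\begin{enumerate}[{\bf Q1}]
\item The error term $n^{5/6}$ in Theorem \ref{bound} comes from Lemma \ref{pin}. Can the same method give $O(n^{1/2})$?
\item Lemma \ref{concave} needs the columns to be selected independently. Is there a tangent plane proof of the rank formula of \cite{CEGHR}, where the row weights are also prescribed?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ACGM} P. Ayre, A. Coja-Oghlan, P. Gao and N. M\"uller, The satisfiability threshold for random linear equations, \emph{Combinatorica} 40 (2020) 179--235.

\bibitem{BCM} J. Barbier, C. L. Chan and N. Macris, Adaptive path interpolation for sparse systems: application to a simple censored block model, arXiv:1806.05121.

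\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CMX} H.-B. Chen, J.-C. Mourrat and J. Xia, Statistical inference of finite-rank tensors, \emph{Annales Henri Lebesgue} 5 (2022).

\bibitem{CEGHR} A. Coja-Oghlan, A. Erg\"ur, P. Gao, S. Hetterich and M. Rolvien, The rank of sparse random matrices, arXiv:1906.05757.

\bibitem{CKKR} A. Coja-Oghlan, M. Kang, L. Krieg and M. Rolvien, The $k$-XORSAT threshold revisited, \emph{Electronic Journal of Combinatorics} 31(2) (2024) P2.16.

\bibitem{CR} A. Coja-Oghlan and M. Rolvien, The rank of the random $k$-XORSAT matrix beyond satisfiability, arXiv:2610.26300.

\bibitem{C} C. Cooper, The cores of random hypergraphs with a given degree sequence, \emph{Random Structures and Algorithms} 25 (2004) 353--375.

\bibitem{CFP} C. Cooper, A. Frieze and W. Pegden, On the rank of a random binary matrix, \emph{Electronic Journal of Combinatorics} 26 (2019); arXiv:1806.04988.

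\bibitem{DoM} T. Dominguez and J.-C. Mourrat, \emph{Statistical mechanics of mean-field disordered systems: a Hamilton--Jacobi approach}, arXiv:2311.08976.

\bibitem{DM} O. Dubois and J. Mandler, The 3-XORSAT threshold, \emph{Proceedings of FOCS} (2002) 769--778.

\bibitem{DRY} S. Dughmi, T. Roughgarden and Q. Yan, From convex optimization to randomized mechanisms: toward optimal combinatorial auctions, \emph{Proceedings of STOC} (2011); arXiv:1103.0040.

\bibitem{EH} H. Esfandiari and M. Hajiaghayi, Prophet secretary for matroids and XOS valuations: a separation at $1-1/e$ and a $0.6767$ guarantee for i.i.d.\ weights, arXiv:2611.06891.

\bibitem{KM} A. Kireeva and J.-C. Mourrat, Breakdown of a concavity property of mutual information for non-Gaussian channels, arXiv:2304.05129.

\bibitem{M} M. Molloy, Cores in random hypergraphs and Boolean formulas, \emph{Random Structures and Algorithms} 27 (2005) 124--135.

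\bibitem{Mon} A. Montanari, Estimating random variables from random sparse observations, \emph{European Transactions on Telecommunications} 19 (2008) 385--403.

\bibitem{PS} B. Pittel and G. Sorkin, The satisfiability threshold for $k$-XORSAT, \emph{Combinatorics, Probability and Computing} 25 (2016) 236--268.

\bibitem{Xu} R. Xu, K. Zhou, J. Xu, J. Guo, B. Xian, K. Yang, Y. Cui and T. Yang, Toward optimal time-space tradeoffs for set reconciliation, arXiv:2609.14442.
\end{thebibliography}

\end{document}
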